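# A short proof of the Li–Lin–Zhao quadruple equidistribution on plane trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Lin and Zhao constructed a recursive bijection on plane trees that preserves the two arm lengths and the number of leaves, and sends the statistic rev to the statistic run. They deduced that a trivariate refinement of the Catalan numbers is symmetric. We give a short, self-contained proof of both statements. Our bijection is a single rule: keep the preorder positions of the internal nodes, and take the gaps between consecutive last children as the new degrees.

## 1. Introduction

Let $\mathcal P_n$ be the set of plane trees with $n\ge1$ edges. We name the nodes $0,1,\dots,n$ in preorder. The *degree* of a node is its number of children. A *last child* is a non-root node with no sibling to its right. The *left arm* is the path from the root to a leaf that always takes the leftmost child, and the *right arm* is defined likewise. For $T\in\mathcal P_n$:

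- $\operatorname{leaf}(T)$ is the number of leaves;
- $\operatorname{larm}(T)$ and $\operatorname{rarm}(T)$ are the numbers of edges in the two arms;
- $\operatorname{rev}(T)$ is the number of nodes greater than $u$, where $u$ is the largest node with a sibling to its right;
- $\operatorname{run}(T)$ is the number of internal nodes greater than or equal to $v$, where $v$ is the largest node of degree at least $2$.

If no node has two children, then $\operatorname{rev}(T)=\operatorname{run}(T)=n$ by convention.

**Theorem** (Li, Lin and Zhao [6, Theorem 3.6]).

(a) *There is a bijection $\Psi:\mathcal P_n\to\mathcal P_n$ such that*
$$(\operatorname{larm},\operatorname{rarm},\operatorname{leaf},\operatorname{rev})(T)=(\operatorname{larm},\operatorname{rarm},\operatorname{leaf},\operatorname{run})(\Psi(T)).$$

(b) *The polynomial*
$$C_n(x,y,z)=\sum_{T\in\mathcal P_n}x^{\operatorname{larm}(T)-1}y^{\operatorname{rarm}(T)-1}z^{\operatorname{rev}(T)-1}$$
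*is symmetric in $x,y,z$.*

### Previous work

The only earlier proof I know is the one in [6]. It defines $\Psi$ by a recursion with five cases, which calls two auxiliary bijections. The first [6, Lemma 3.11] shifts subtrees along the arms and then repairs rev in five further cases. The second [6, Lemma 3.12] is imported from work of Li and Lin on Dyck paths [5].

Part (b) also uses an involution from [5], which exchanges the number of returns of a Dyck path with the position of its first double fall. Rubey [7] had given such an involution earlier. Generalizations are due to Dai, Fu and Qiu [1] and to Fang, Li and Lin [4]. Elizalde and Rubey [3] proved general symmetry theorems for contacts between lattice paths.

### What is new

Let $0=p_0<p_1<\dots<p_r$ be the internal nodes of $T$. Each has exactly one last child. List the last children in increasing order as $\ell_1<\dots<\ell_{r+1}=n$, and put $\ell_0=0$. We prove (a) with the following map.

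> $\Psi(T)$ is the tree with the same internal nodes $p_0,\dots,p_r$ in which $p_j$ has degree $\ell_{j+1}-\ell_j$.

This replaces the recursion and both auxiliary bijections. It also proves more: $\Psi$ preserves the leaves, the left arm and the right arm *as sets of preorder labels*.

For example, write the children of each node in parentheses. The tree $T=0(1(2(3),4),5(6))$ has internal nodes $0,1,2,5$ and last children $3,4,5,6$. The new degrees are $3,1,1,1$, so $\Psi(T)=0(1(2(3)),4,5(6))$. Here $\operatorname{rev}(T)=\operatorname{run}(\Psi(T))=4$.

The same coordinates turn (b), even with the number of leaves fixed, into a special case of [3, Theorem 2.3]. We prove that case directly in Section 3. No cited result is used in any proof.

Section 4 is a separate complement, giving a short proof of the theorem in [6] on the involution $\vartheta$ of binary trees. The mirror-symmetry results in [6, Section 2] are independent of both theorems and are not treated here.

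## 2. The bijection

With the notation above, put
$$s_j=\deg p_0+\dots+\deg p_{j-1},$$
so that $s_1<\dots<s_{r+1}=n$. Write $p$, $s$ and $\ell$ for the three sequences restricted to the indices $1,\dots,r$.

We compare two codes for $T$. The pair $(p,s)$ is a form of the classical Łukasiewicz code [8, §5.3]. The other code is $(p,\ell)$.

Let $X_n$ be the set of pairs $(p,q)$ of strictly increasing sequences in $\{1,\dots,n-1\}$, of any common length $r\ge0$, with $p_j\le q_j$ for all $j$. For such a pair, put $k=n-1-r$ and
$$\alpha=\#\{j:p_j=j\},\qquad \beta=\#\{j:p_j=q_j\},\qquad \gamma=\#\{j:q_j=k+j\},$$
where $j$ ranges over $1,\dots,r$.

**Lemma 1.** *For $T\in\mathcal P_n$, both codes lie in $X_n$, and*
$$\begin{aligned}
(\alpha,\beta,\gamma)(p,\ell)&=(\operatorname{larm}(T)-1,\ \operatorname{rarm}(T)-1,\ \operatorname{rev}(T)-1),\\
(\alpha,\beta,\gamma)(p,s)&=(\operatorname{larm}(T)-1,\ \operatorname{rarm}(T)-1,\ \operatorname{run}(T)-1).
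\end{aligned}$$

*Proof.* The left arm is $0,1,\dots,f$, where $f$ is the smallest leaf. We have $p_j=j$ exactly when $j<f$. This gives $\alpha$.

Next fix $1\le j\le r$, and let $K$ be the set of children of $p_0,\dots,p_{j-1}$. It has $s_j$ elements. Exactly $j$ of them are last children, and $\max K$ is one of these. Since $K$ is the set of nodes whose parent precedes $p_j$, it consists of $1,\dots,p_j$ together with the siblings to the right of $p_j$ or of an ancestor of $p_j$.

- If $p_j$ is on the right arm, there are no such siblings. Then $K=\{1,\dots,p_j\}$, so $s_j=\ell_j=p_j$.
- Otherwise $\max K>p_j$. Then $s_j>p_j$. Also $\{1,\dots,p_j\}$ contains fewer than $j$ last children, so $\ell_j>p_j$.

Hence both codes lie in $X_n$, and in both of them $\beta$ counts the non-root internal nodes of the right arm.

Finally, for $q=\ell$ or $q=s$ we have $q_{r+1}=n=k+r+1$. So $q_j=k+j$ says that $q_j,\dots,q_{r+1}$ are consecutive integers. For $q=\ell$, this means that all nodes from $\ell_j$ to $n$ are last children, which holds for $\operatorname{rev}(T)-1$ of the indices $1,\dots,r$. For $q=s$, it means that $p_j,\dots,p_r$ all have degree $1$, which holds for $\operatorname{run}(T)-1$ of them. ∎

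**Lemma 2.** *Each of the two codes is a bijection $\mathcal P_n\to X_n$.*

*Proof.* Grow $T$ from its root by inserting $1,\dots,n$ in turn. Call a node *open* if it is present and still lacks a child. By the definition of preorder, each new node is attached as the next child of the largest open node.

Either code tells us which nodes are open. The nodes that start out open are $p_0,\dots,p_r$. Such a node closes when it reaches the degree prescribed by $s$, or equivalently when it receives a child from $\{\ell_1,\dots,\ell_r,n\}$. Thus both codes are injective.

Now take any $(p,q)\in X_n$, and put $p_0=q_0=0$ and $p_{r+1}=q_{r+1}=n$. Run the procedure, prescribing degree $q_{j+1}-q_j$ for $p_j$ $(0\le j\le r)$ and degree $0$ for all other nodes. When we insert a node $i$ with $p_{j-1}<i\le p_j$, the nodes present offer $q_j$ places for children. Only $i-1<p_j\le q_j$ places are taken, so an open node exists. At the end all $n$ places are filled.

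By induction, the open nodes always lie on the right arm of the current tree, so each new node comes last in preorder. The result is therefore a tree with code $(p,s)=(p,q)$.

So $T\mapsto(p,s)$ is a bijection, and $|\mathcal P_n|=|X_n|$. The injection $T\mapsto(p,\ell)$ is then a bijection too. ∎

**Proof of (a).** The tree $\Psi(T)$ is the one whose code $(p,s)$ equals the code $(p,\ell)$ of $T$. By Lemma 2, $\Psi$ is a well-defined bijection. It keeps the set of internal nodes, and hence the set of leaves. By Lemma 1, it preserves larm and rarm and sends rev to run. ∎

The arms are also preserved as sets. The left arm is $\{0,\dots,\alpha+1\}$, and in either code the right arm is $\{0,n\}\cup\{p_j:p_j=q_j\}$.

## 3. The symmetry

By Lemmas 1 and 2,
$$C_n(x,y,z)=\sum_{(p,q)\in X_n}x^\alpha y^\beta z^\gamma .$$
Fix $r$, which fixes the number $n-r=k+1$ of leaves. Put $\lambda_j=p_j-j$ and $\mu_j=q_j-j$. The pairs $(p,q)$ of length $r$ become exactly the pairs of weakly increasing integer sequences with
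$$0\le\lambda_j\le\mu_j\le k\qquad(1\le j\le r).$$
The statistics $\alpha,\beta,\gamma$ count the indices at which the first, second and third inequality, respectively, is an equality. Hence the involution
$$\lambda'_j=k-\mu_{r+1-j},\qquad \mu'_j=k-\lambda_{r+1-j}\tag{1}$$
exchanges $\alpha$ and $\gamma$ and preserves $\beta$.

It remains to exchange $\alpha$ and $\beta$ while keeping $\mu$ fixed. The next lemma, and the idea of preserving the entries that touch neither bound, are due to Elizalde and Rubey [3, Theorems 2.1 and 3.1]. They iterate a local move in a more general setting. Here a single forced scan suffices, similar in spirit to the "hit and lift" algorithm of [1].

**Lemma 3.** *Fix $\mu$. On the weakly increasing integer sequences $\lambda$ with $0\le\lambda_j\le\mu_j$, there is an involution exchanging $\alpha=\#\{j:\lambda_j=0\}$ and $\beta=\#\{j:\lambda_j=\mu_j\}$.*

*Proof.* Positions with $\mu_j=0$ contribute to both statistics and do not constrain the other entries. We may therefore assume that every $\mu_j$ is positive.

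The *core* of $\lambda$ is the word $w_1\cdots w_t$ formed by the entries with $0<\lambda_j<\mu_j$. Put $e=r-t=\alpha+\beta$. The letter $w_i$ stands at a position at most $e+i$ in $\lambda$, so
$$w_i<\mu_{e+i}.\tag{2}$$
We claim that for each $a\in\{0,\dots,e\}$, exactly one sequence has this core and has $\alpha=a$. Keeping the core and replacing $a$ by $e-a$ is then the required involution.

Such a sequence begins with $a$ zeros. Fill the positions $j>a$ from left to right. Let $w_i$ be the first core letter not yet placed, where $w_{t+1}=\infty$. Every step is forced:

- If $w_i<\mu_j$, we must place $w_i$ here, since it could not come after an entry $\mu_j$.
- If $w_i\ge\mu_j$, then $w_i$ cannot be a core entry here. We must write $\mu_j$ and let $w_i$ wait.

This proves uniqueness. For existence, note that the entries $\min(w_i,\mu_j)$ written by this rule are positive, weakly increasing and at most $\mu_j$. By induction on $i$, the letter $w_i$ is placed no later than position $e+i$: on reaching that position, all earlier letters have been placed, and if $w_i$ is still waiting then (2) places it. Since $e+t=r$, the whole core is placed. ∎

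For example, take $\mu=(2,2,4,4,5)$ and the core $2\,3$, shown in bold. The sequences for $a=0,1,2,3$ are
$$(2,2,\mathbf2,\mathbf3,5),\quad(0,2,\mathbf2,\mathbf3,5),\quad(0,0,\mathbf2,\mathbf3,5),\quad(0,0,0,\mathbf2,\mathbf3).$$

**Proof of (b).** The involution (1) gives the symmetry $x\leftrightarrow z$. Since $\gamma$ depends only on $\mu$, Lemma 3 gives the symmetry $x\leftrightarrow y$. These two transpositions generate all permutations of $x,y,z$. Both involutions preserve $r$, so the symmetry holds for each number of leaves separately. ∎

This completes the proof of the theorem.

## 4. Complement: the involution $\vartheta$ is a reflection

Name the nodes of a binary tree $B$ by $1,\dots,n$ in preorder. In [6], the tree $\vartheta(B)$ is defined to have root $n$, with each $i<n$ attached as follows. If $i$ has right child $j$ in $B$, then $i$ becomes the right child of $j$. Otherwise $i$ becomes the left child of $i+1$.

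Let $\operatorname{spi}(B)$ be the length of the longest initial segment of $1,\dots,n$ containing no right child. Let $\operatorname{rspi}(B)$ be the length of the longest final segment in which no node has a right child. A *right chain* is a maximal path of right edges, possibly a single node.

**Proposition** ([6, Theorem 3.1]). *The map $\vartheta$ is an involution that preserves the multiset of right chain lengths and exchanges* spi *and* rspi.

*Proof.* Send $B$ to the partition of $\{1,\dots,n\}$ into right chains. This is a classical bijection onto noncrossing partitions (compare [2]), because the two families decompose in the same way. The tree consists of the root $1$, a left subtree on $\{2,\dots,j-1\}$ and a right subtree on $\{j,\dots,n\}$, for a unique $2\le j\le n+1$. Likewise, a noncrossing partition arises uniquely from noncrossing partitions of two such intervals by adding $1$ to the block of $j$, or as a singleton if $j=n+1$.

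To recover the tree, make each element the right child of its predecessor in its block, and make each block minimum $i>1$ the left child of $i-1$. Applied in the reversed order $n,\dots,1$, this rule is exactly the definition of $\vartheta$. So $\vartheta$ is the reflection $i\mapsto n+1-i$ of noncrossing partitions.

Reflection is an involution and preserves block sizes. It exchanges the initial segment of block minima, of length spi, with the final segment of block maxima, of length rspi. ∎
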